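\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\SSup}{SS}

\title{A support theorem for the Hitchin fibration\\ below the canonical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Fix a smooth connected projective complex curve $X$, of genus $g$ and with canonical bundle $\omega$, a line bundle $L$ of degree $d>0$ on $X$, and coprime integers $n\geq2$ and $e$. We study the Hitchin fibration of $L$-twisted Higgs bundles of rank $n$ and degree $e$. Its base is denoted by $\A$.
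\medskip

For $d>2g-2$, Ngô \cite{Ngo} proved that over the elliptic locus the cohomology of this fibration has full support: it is the intermediate extension of the cohomology of the smooth fibres. Chaudouard and Laumon \cite{CL} proved the same over the whole of $\A$. Their theorem has since been adapted to $\mathrm{SL}(n)$ \cite{dC}, to arbitrary $e$ \cite{MS23} and to characteristic $p>n$ \cite{dCZ}; see \cite{dCFFM} for other groups. For $L=\omega$ it is false \cite{dCHeM}, and the supports are studied further in \cite{MM} and in the draft \cite{CX}. All these support theorems assume that $d>2g-2$ or $L=\omega$.
\medskip

For $d<2g-2$ the method of \cite{CL} breaks down, because stable Higgs bundles can be obstructed and the nilpotent cone has larger dimension than the smooth fibres. Gopakumar--Vafa theory supplies a self-dual substitute for the constant sheaf \cite{MT,KK}. It is a complex of vanishing cycles $\Phi$ on the moduli space of stable sheaves on the total space of $L\oplus N$, where $N=\omega\otimes L^{-1}$. For $d>2g-2$ it is the constant sheaf on the usual Hitchin space.
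\medskip

We prove (Theorem \ref{main}) that the direct image of $\Phi$ has full support on $\A$ as soon as
\begin{equation}\tag{$*$}\label{star}
H^0(X,N^i)=0\ \text{ for }1\leq i\leq n,\qquad\text{and}\qquad 2d>3g-3 .
\end{equation}
We also prove (Theorem \ref{converse}) that \eqref{star} is necessary whenever the general spectral curve is smooth, apart from finitely many $L$ of degree $2g-2$ which we leave undecided. For a general $L$, the bound $d>2g-2$ is thus replaced by the optimal bound
$$
d\geq\Big(2-\frac1n\Big)(g-1),\qquad\text{with strict inequality if }n=2.
$$
In degree $2g-2$, the theorem of Chaudouard and Laumon holds as it stands, with constant coefficients, for all but finitely many $L$.

\section{The Hitchin fibration}

Put $c=\deg N=2g-2-d$. All moduli stacks are rigidified along the scalar automorphisms, and all bundles $E$ have rank $n$ and degree $e$.
\medskip

Let $\cH_L$ be the stack of pairs $(E,\theta)$ with $\theta:E\to E\otimes L$. Let $\cM$ be the stack of triples $(E,\theta,\psi)$, where $\psi:E\to E\otimes N$ commutes with $\theta$. There are projections $\pr:\cM\to\cH_L$ and $\pr':\cM\to\cH_N$. On both $\cH_L$ and $\cM$, we write $f$ for the map given by the characteristic polynomial of $\theta$, with values in
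$$
\A=\bigoplus_{i=1}^nH^0(X,L^i).
$$

Stability and Harder--Narasimhan filtrations of pairs and of triples are defined by means of invariant subbundles. The \emph{spread} of a bundle, a pair or a triple is the difference between its largest and smallest Harder--Narasimhan slopes. Since $\gcd(n,e)=1$, stable means of spread $0$. The stable pairs form a scheme $\cH_L^{\st}$, projective over $\A$ \cite{Nitsure}. We denote by $M\subset\cM$ the locus of stable triples.
\medskip

The triples of spread $\leq\kappa$ form an open substack $\cM^{\leq\kappa}$ of finite type. Indeed, a gap larger than $\max(d,c,\kappa)$ between consecutive Harder--Narasimhan slopes of $E$ would give an invariant subbundle violating the bound. Let $\cU$ be the stack of bundles of spread $\leq\kappa$, with $\kappa$ fixed so large that
$$
M\subset\cM|_{\cU}\subset\cM^{\leq\kappa}.
$$
We also fix an open stack of bundles $\cU'$, of finite type, over which $\cM^{\leq\kappa}$ lies.
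\medskip

The first half of \eqref{star} forces every $\psi$ to be nilpotent, and gives $nc\leq g-1$ by Riemann--Roch. The second half reads $2c<g-1$. As $d>0$, it follows from the first half unless $n=2$ and $2c=g-1$. Both halves hold if $d>2g-2$.

\section{Spectral curves}

A point $a\in\A$ is a monic polynomial $P_a(u)$, which cuts out a curve $X_a$ in the total space of $L$. Its arithmetic genus is
$$
d_f=n(g-1)+\frac{n(n-1)}2d+1 .
$$
Let $\A^{\sm}\subset\A^{\mathrm{ell}}$ be the open sets where $X_a$ is smooth, respectively integral. Over $\A^{\mathrm{ell}}$ every pair is stable, and $\cH_L$ is the relative compactified Jacobian \cite{BNR}. Let $f^{\sm}$ be the restriction of $f:\cH_L\to\A$ over $\A^{\sm}$. Under \eqref{star} we have $nd\geq2g$, so $\A^{\sm}$ is not empty.
\medskip

In general we factor $P_a=P_1^{m_1}\cdots P_s^{m_s}$ into distinct irreducible polynomials $P_i$ of degrees $n_i$, so that $X_a=\sum m_iC_i$. Let $\widetilde C_i$ be the normalization of $C_i$. The \emph{scalar locus} is the set of $a$ with $s=n_1=1$.

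\begin{lemma}\label{vanishing}
Assume \eqref{star}.
\begin{enumerate}
\item[(i)] $H^0(\widetilde C_i,N^j)=0$ for $1\leq j\leq m_i$.
\item[(ii)] If $s=1$ and $n_1\geq2$, then $H^0(\widetilde C_1,N^j(2q))=0$ for $2\leq j\leq m_1$ and for a general point $q\in\widetilde C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero section in (i) would have a non-zero norm in $H^0(X,N^{jn_i})$, and $jn_i\leq n$.

In (ii) we have $jc<g-1$: use $j<n$ if $c>0$, and $j\geq2$ if $c\leq0$. By (i), Riemann--Roch and Riemann--Hurwitz,
$$
h^0(\omega_{\widetilde C_1}\otimes N^{-j})=g(\widetilde C_1)-1-jn_1c\geq n_1(g-1-jc)\geq2 .
$$
In characteristic zero, a general divisor $2q$ therefore imposes two independent conditions on these sections. We conclude by Serre duality.
\end{proof}

\section{Background on vanishing cycles}

We use rational coefficients. Intersection complexes are normalized to start in degree $0$. The \emph{supports} of a semisimple complex are those of its simple summands.
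\medskip

Weights refer to mixed Hodge modules \cite{Saito}; see \cite{Tubach} for stacks. A pure complex on a variety is semisimple, and there is no non-zero morphism from a complex of weights $\leq0$ to a bounded complex of weights $\geq1$. If $h$ maps a quotient stack of finite type to a variety, then $Rh_!\Q$ is bounded above and has weights $\leq0$.
\medskip

For a function $w$, let $\varphi_w(F)$ be the restriction of $R\Gamma_{\{\operatorname{Re}w\leq0\}}F$ to $\{w=0\}$, extended by zero. The functor $\varphi_w$ is perverse exact, commutes with duality and satisfies the Thom--Sebastiani formula. There is a natural transformation $Rh_!\varphi_{w\circ h}\to\varphi_wRh_!$, which is invertible if $h$ is proper.

\begin{theorem}[Davison {\cite[Theorem A.1]{Dav17}}; see also Kinjo \cite{Kinjo}]\label{dimred}
Let $\sigma$ be a section of a vector bundle $V$ of rank $r$ on a smooth stack, and let $Z$ be its zero locus. Let $\pi$ be the projection of the total space of $V^*$, and $W(y)=\langle y,\sigma\rangle$. Then $R\pi_!\varphi_W\Q[2r](r)\cong\Q_Z$.
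\end{theorem}

We use the following facts about singular supports on complex manifolds \cite[Proposition 5.4.4, Corollary 6.4.5]{KS}.
\begin{itemize}
\item[(S1)] If $h$ is proper, a covector at $x$ lies in $\SSup(Rh_*\Q)$ only if its pull-back vanishes at some point of $h^{-1}(x)$.
\item[(S2)] If $dw$ vanishes nowhere, the singular supports of $R\Gamma_{\{\operatorname{Re}w\leq0\}}F$ and of $\varphi_wF$ lie in the closure of $\SSup(F)+\C\,dw$.
\end{itemize}

\section{The complex $\Phi$}

Choose a reduced divisor $D$ and put $L'=L(D)$. We take $\deg D$ so large that $H^1(X,\End E\otimes L')=0$ for all $E\in\cU'$, that $\deg D>c+\kappa+1$, and that $L\otimes N^{-1}(D)$ has degree at least $2g$. On $\cU'$, restriction to $D$ is a map of vector bundles
$$
\sigma:V_0=H^0(X,\End E\otimes L')\longrightarrow V_1=H^0(D,\End E\otimes L'|_D).
$$
The trace and the sum of the residues along $D$ identify $V_1^*$ with $H^0(D,\End E\otimes N|_D)$. Compatibly with base change, the kernel of $\sigma$ is $H^0(\End E\otimes L)$ and the kernel of $\sigma^*$ is $H^0(\End E\otimes N)$.
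\medskip

Consider the function $W(v,y)=\langle y,\sigma v\rangle$ on the total space of $V_0\oplus V_1^*$. Its derivative along the fibres vanishes when $(v,y)=(\theta,\psi)$ lies in these two kernels. Its derivative along $\cU'$ is then, up to sign, $[\theta,\psi]\in H^0(\End E\otimes\omega)$. So the critical locus of $W$ is $\cM|_{\cU'}$. We put
$$
\Phi=\varphi_W\Q[2r](r),\quad r=\operatorname{rank}V_1,\qquad\qquad K=Rf_!(\Phi|_M).
$$
Up to shift, $\Phi$ is the Donaldson--Thomas sheaf of the $(-1)$-shifted cotangent stack of $\cH_L$ with its canonical orientation, and it does not depend on $D$ \cite{Kinjo}. It is monodromic for the scalings of $\theta$ and of $\psi$. By duality and Theorem \ref{dimred},
\begin{equation}\label{phi}
\mathbb D\Phi\cong\Phi[2\nu](\nu)\ \text{ with }\nu=n^2d+1,\qquad R\pr_!\Phi\cong\Q .
\end{equation}
Exchanging $v$ and $y$ shows that $R\pr'_!\Phi$ is also a shifted constant sheaf.
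\medskip

The open inclusions $\pr^{-1}(\cH_L^{\st})\subset M\subset\cM|_\cU$ give morphisms
\begin{equation}\label{sandwich}
Rf_*\Q_{\cH_L^{\st}}\longrightarrow K\longrightarrow Rf_!\Q_{\cH_L|_\cU},
\end{equation}
whose composite is extension by zero. The first is an isomorphism over $\A^{\mathrm{ell}}$.
\medskip

Suppose that \eqref{star} holds and $c\leq0$. For a stable triple, the nilpotent map $\psi:E\to E\otimes N$ then vanishes, by the usual comparison of slopes. The obstruction space of a pair $(E,\theta)$ is dual to the space of $\psi$ commuting with $\theta$. Hence in this case $M=\cH_L^{\st}$ is smooth and $\Phi|_M=\Q$.

\section{Ngô's theorem on the elliptic locus}

\begin{theorem}[Ngô \cite{Ngo}; see {\cite[\S6]{CL}}]\label{ngo}
Consider a projective family of integral, locally planar curves over a smooth irreducible variety $S$, and let $h$ be its relative compactified Jacobian. Suppose that the source of $h$ is smooth and that, for each $\delta$, the curves of $\delta$-invariant at least $\delta$ occur in codimension at least $\delta$. Then $S$ is the only support of $Rh_*\Q$.
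\end{theorem}

\begin{proposition}\label{elliptic}
Under \eqref{star}, the restriction of $K$ to $\A^{\mathrm{ell}}$ has full support.
\end{proposition}

\begin{proof}
Over $a\in\A^{\mathrm{ell}}$, a field $\psi$ commuting with $\theta$ is a section of $N$ on the normalization $\widetilde X_a$. It vanishes by Lemma \ref{vanishing}, so $\cH_L$ is smooth over $\A^{\mathrm{ell}}$.

At a general point $a$ of an equigeneric family, the tangent vectors lie in the conductor ideal \cite{DH}, hence in $H^0(\widetilde X_a,\omega_{\widetilde X_a}\otimes N^{-1})$. By Lemma \ref{vanishing} this space has dimension $d_f-\delta-1-nc$. By Riemann--Roch, $\dim\A=d_f-1-nc$. So Theorem \ref{ngo} applies.
\end{proof}

\section{Higgs fields with poles}

Let $f':\cH_{L'}\to\A'$ be the Hitchin fibration of $L'$; note that $\A\subset\A'$. Let $\cY\subset\cH_{L'}$ be the open substack, of finite type, of pairs of spread $\leq\kappa$. It is smooth, because there is no non-zero map of Higgs bundles $E\to E\otimes N(-D)$ on it. We put
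$$
M'=\cH_{L'}^{\st}\subset\cY,\qquad K'=Rf'_*\Q_{M'} .
$$

A \emph{polar datum} $\gamma$ is a family of polynomials $\gamma_x(u)=\sum_{j<n}\gamma_{x,j}u^j$, indexed by $x\in X$ and almost all zero, where $\gamma_{x,j}$ is a meromorphic germ of $N\otimes L^{-j}$ at $x$. It defines a function on $\A'$,
$$
H_\gamma=\sum_{x,j}\frac1{j+1}\Res_x\big(\gamma_{x,j}\tr\theta^{j+1}\big).
$$
We take the power sums $\tr\theta^j$ as linear coordinates on $\A'$. Then $H_\gamma$ is linear. All linear forms are obtained from a finite-dimensional space of data supported at any one given point.
\medskip

For $p\notin D$, trivialize $L$ at $p$. Let $M'_p$ be the space of points of $M'$ together with a $\theta(p)$-stable line and plane $F_1\subset F_2\subset E_p$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $\theta(p)$ on $F_1$ and $F_2/F_1$. Since $N(p-D)$ has negative degree, the evaluation map $M'\to[\mathfrak{gl}_n/\mathrm{PGL}_n]$ at $p$ is smooth. Hence $M'_p$ is smooth.

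\begin{lemma}\label{critical}
\begin{enumerate}
\item[(i)] A point $(E,\theta)\in\cY$ is critical for $H_\gamma$ if and only if $\theta$ commutes with a meromorphic section $\psi$ of $\End E\otimes N$ such that, at every $x$, the difference $\psi-\gamma_x(\theta)$ is a regular section of $\End E\otimes N(-D)$.
\item[(ii)] Let $\gamma_p=0$. The critical points of $H_\gamma+\tau_1\lambda_1+\tau_2\lambda_2$ on $M'_p$ are described in the same way, except at $p$. There $\psi$ has at most a simple pole, whose residue preserves the flag and acts by $\tau_1,\tau_2,0$ on its graded pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be $\End E$ in case (i), and the subsheaf preserving the flag in case (ii). The tangent space is $\mathbb H^1$ of the complex $\operatorname{ad}\theta:\mathcal P\to\mathcal P\otimes L'$. By Serre duality the cotangent space is $\mathbb H^1$ of
$$
\mathcal C=[\mathcal P^\vee\otimes N(-D)\to\mathcal P^\vee\otimes\omega].
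$$
In case (ii), $\mathcal P^\vee$ consists of the sections of $\End E(p)$ whose polar part preserves the flag and vanishes on its graded pieces.

Let $\mathcal C_{\mathrm{mer}}$ be the complex of meromorphic sections of $\mathcal C$. The differential of $H_\gamma$ is $\dot\theta\mapsto\sum_x\Res_x\tr(\gamma_x(\theta)\dot\theta)$, and that of $\tau_1\lambda_1+\tau_2\lambda_2$ is a similar residue at $p$. So the differential of our function is the boundary of the element of $\mathbb H^0(\mathcal C_{\mathrm{mer}}/\mathcal C)$ given by the prescribed polar parts. It vanishes exactly when this element lifts to some $\psi\in\mathbb H^0(\mathcal C_{\mathrm{mer}})$.
\end{proof}

Choose a section $b$ of $L\otimes N^{-1}(D)$ which generates this line bundle at each point of $D$. The datum $\gamma_x=u/b$, for $x\in D$, gives a non-zero linear form on $\A'$,
$$
w=\tfrac12\Res_D\big(\tr\theta^2/b\big).
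$$
The following chart is due to Kinjo and Masuda \cite{KM}, after Maulik and Shen \cite{MS21}. We give a proof because we need it on unstable objects, and with the orientation fixed above.

\begin{proposition}\label{chart}
The map $(E,\theta,\psi)\mapsto(E,\theta+b\psi)$ identifies $\cM^{\leq\kappa}$ with the critical locus of $w$ on $\cY$, and $M$ with its critical locus on $M'$. It identifies the constructible complex $\Phi$ with a shift of $\varphi_w\Q$.
\end{proposition}

\begin{proof}
By Lemma \ref{critical}, a point $(E,\theta')$ is critical if and only if $\theta'=\theta+b\psi$ for a triple $(E,\theta,\psi)$. Let $F$ be a step of the Harder--Narasimhan filtration of such a pair $(E,\theta')$. Since $\psi=\theta'/b$ along $D$, the field $\psi$ induces a map of Higgs bundles $F\to(E/F)\otimes N(-D)$. This map is zero by comparison of slopes. So the pair and the triple have the same Harder--Narasimhan filtration, which gives the first assertion. The complexes may now be compared over $\cU'$, where $\cH_{L'}=V_0$.
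\medskip

The quadratic form $\beta(y)=\Res_D(b\tr y^2)$ on $V_1^*$ is non-degenerate. Put $W_z=W-\frac z2\beta$ for $z\in\C$. Then
$$
W_1(v,y)=w(v)-\tfrac12\beta(y-\sigma v/b).
$$
The quadratic bundle $(V_1^*,\beta)$ is a sum of adjoint bundles for the connected group $\mathrm{PGL}_n$, so it is orientable. By Thom--Sebastiani, $\varphi_{W_1}\Q$ is a shift of $\varphi_w\Q$.

We claim that, on each smooth affine chart of $\cU'$, there is a linear map $B:V_1^*\to V_0$ such that
$$
2\langle y,\sigma By\rangle=\beta(y),\qquad By=b\psi\ \text{ if }y=\psi|_D\text{ with }\psi\in H^0(\End E\otimes N).
$$
Granting this, $W_z(v+zBy,y)=W_0(v,y)$, so the family $(W_z)$ is locally trivial. On critical loci, these trivializations all induce the globally defined map $(\theta,\psi)\mapsto(\theta+zb\psi,\psi)$. The vanishing cycles of the family thus form a shifted perverse sheaf on $\cM|_{\cU'}\times\C$ which is locally, hence globally, a pull-back from $\cM|_{\cU'}$. Its restrictions to $z=0$ and $z=1$ are therefore isomorphic, as required.
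\medskip

To prove the claim, let $J$ be the ideal of functions on $V_1^*$ generated by the coordinates of $\sigma^*y$. Modulo $J$, the element $y$ is the restriction of a global section $\psi$. Take a large reduced divisor $D_2$ disjoint from $D$. We can choose, linearly in $y$:
\begin{itemize}
\item $\psi_y\in H^0(\End E\otimes N(D_2))$, with $\psi_y|_D=y$ and $\psi_y\equiv\psi\bmod J$;
\item $r_y\in H^0(\End E\otimes L'(D_2))$, with $r_y\equiv0\bmod J$, such that $B_0y=b\psi_y-r_y$ has no pole on $D_2$.
\end{itemize}
Near $D_2$ write $\psi_y=\psi^0+\psi^1$, with $\psi^0$ regular and $\psi^1\equiv0\bmod J$. Then $r^0=r_y-b\psi^1$ is regular and $\equiv0\bmod J$. The residue theorem gives
$$
\langle y,\sigma B_0y\rangle-\tfrac12\beta(y)
=\Res_D\tr\big(\tfrac12b\psi_y^2-\psi_yr_y\big)
=\Res_{D_2}\tr\big(\tfrac12b(\psi^1)^2+\psi^1r^0\big).
$$
This quadratic form in $y$ lies in $J^2$. It therefore equals $\langle\sigma^*y,S\sigma^*y\rangle$ for some linear map $S:V_0^*\to V_0$, and we take $B=B_0-S\sigma^*$.
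\end{proof}

Under \eqref{star}, $\theta$ and $\theta+b\psi$ have the same characteristic polynomial, since $\psi$ is nilpotent. So $f:M\to\A$ is proper, and $K$ is a shift of $\varphi_wK'$.

\section{Purity}

The decomposition theorem does not apply directly to $\Phi$. As in Davison's work on preprojective algebras \cite{Dav23}, purity will come from an upper bound on weights together with self-duality.

\begin{proposition}\label{pure}
Under \eqref{star}, the complex $K$ is a direct summand of $Rf_!\Q_{\cH_L|_\cU}$, and it is pure of weight $0$.
\end{proposition}

\begin{proof}
The complex $K'$ is pure of weight $0$, and $Rf'_!\Q_{\cY\setminus M'}$ has weights $\leq0$. The connecting morphism from the latter to $K'[1]$ is therefore zero, and $K'\to Rf'_!\Q_\cY$ has a left inverse. Consider the commutative square
$$
\begin{array}{ccc}
Rf'_!\varphi_w\Q_{M'}&\longrightarrow&Rf'_!\varphi_w\Q_\cY\\
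\downarrow&&\downarrow\\
\varphi_wK'&\longrightarrow&\varphi_wRf'_!\Q_\cY .
\end{array}
$$
The left arrow is invertible and the bottom arrow has a left inverse. So the top arrow has one too.By Proposition \ref{chart}, the top arrow is, up to shift, the map $K\to Rf_!(\Phi|_{\cM^{\leq\kappa}})$. It factors through the second arrow of \eqref{sandwich}, which proves the first assertion. That arrow is a morphism of complexes of mixed Hodge modules, and it is injective on perverse cohomology. Hence $K$ has weights $\leq0$. As $f$ is proper on $M$, we have $\mathbb DK\cong K[2\nu](\nu)$ by \eqref{phi}, so $K$ also has weights $\geq0$.
\end{proof}

\section{Outside the elliptic locus}

In this section we assume \eqref{star}. Following an idea of Migliorini and Shende \cite{MiS}, we rule out a support by finding a conormal covector outside the singular support. The next lemma is where Lemma \ref{vanishing} enters.

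\begin{lemma}\label{limit}
Let $(E_k,\theta_k)$ be a sequence in $M'$ whose image tends to $a\in\A$. Let $\Sigma\supset D$ be a finite set outside which $(X_a)_{\mathrm{red}}$ is étale over $X$. Let $\gamma^k\to\gamma$ be polar data supported on $\Sigma$ and lying in a fixed finite-dimensional space, such that each $\gamma_x(u)$ is bounded on $X_a$ near $x$. Let $\psi_k$ be meromorphic fields commuting with $\theta_k$, such that $\psi_k-\gamma^k_x(\theta_k)$ is a regular section of $\End E_k\otimes N$ at every $x$.
\begin{enumerate}
\item[(i)] The eigenvalues of $\psi_k$ tend to $0$, locally uniformly on $X\setminus\Sigma$.
\item[(ii)] Suppose that $X_a=m_1C_1$, and that a point $q$ as in Lemma \ref{vanishing}(ii) lies over $p\notin\Sigma$. Allow $\psi_k$ a simple pole at $p$, with residue $\rho_k$. Assume that $\tr\rho_k\to0$, and that the image of $\rho_k$ lies in a $\theta_k(p)$-stable plane on which the eigenvalues of $\theta_k(p)$ tend to $u(q)$. Then the same conclusion holds away from $p$.
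\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic polynomials of the $\psi_k$ lie in a fixed finite-dimensional space. Suppose that they do not tend to $T^n$. After passing to a subsequence, there are bounded scalars $\varepsilon_k$ such that the characteristic polynomials of the $\varepsilon_k\psi_k$ have a limit different from $T^n$.

On a small disc away from $\Sigma$, and for $k$ large, $\theta_k$ splits $E_k$ into blocks indexed by the sheets of $(X_a)_{\mathrm{red}}$. These blocks are preserved by $\psi_k$. By Montel's theorem we may assume that the characteristic polynomials of $\varepsilon_k\psi_k$ on the blocks converge, away from $p$ in case (ii). The limits are polynomials $T^{m_i}+\sum_je_{i,j}T^{m_i-j}$, where $e_{i,j}$ is a holomorphic section of $N^j$ on $\widetilde C_i$ minus a finite set.

Let $x\in\Sigma$. The characteristic polynomial of $\varepsilon_k(\psi_k-\gamma^k_x(\theta_k))$ is holomorphic on a disc around $x$. It is bounded independently of $k$ on the boundary, hence also inside. Since $\gamma_x(u)$ is bounded on $X_a$, the $e_{i,j}$ are bounded near the points above $x$, and they extend there.

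In case (ii), $\rho_k$ preserves the blocks and has its image in the block of $q$. So it vanishes on the other blocks, and only $q$ can be a pole of $e_{1,j}$. This pole has order at most $2$, because $\rho_k$ has rank at most $2$. For $j=1$ there is no pole, because $\tr\rho_k\to0$.

By Lemma \ref{vanishing} all the $e_{i,j}$ vanish, which is a contradiction.
\end{proof}

Let $Z$ be a support of $K$ and let $a$ be a general point of $Z$. Near $a$, the variety $Z$ is smooth and the factors $P_i$ vary holomorphically along it.

\begin{proposition}\label{reducible}
The curve $X_a$ is irreducible.
\end{proposition}

\begin{proof}
Choose $\Sigma$ as in Lemma \ref{limit}, and a local generator $\epsilon_x$ of $N$ at each $x\in\Sigma$. By the Chinese remainder theorem there is a polynomial $\Pi(u)$ of degree $<n$, with rational coefficients on $X$, which is equal to the constant $i$ on $C_i$. Put $\gamma_x=\epsilon_x\Pi$ for $x\in\Sigma$.

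Let $t_i\in H^0(X,L)$ be the sum of the roots of $P_i$. The derivative of $H_\gamma$ along $Z$ at $a$ is
$$
\sum_{x\in\Sigma}\sum_ii\,m_i\Res_x(\epsilon_x\dot t_i)=0 .
$$
So $dH_\gamma$ is conormal to $Z$ at $a$, and it lies in $\SSup(K)=\SSup(\varphi_wK')$. By (S1) and (S2), there are data $\gamma^k\to\gamma$ supported on $\Sigma$, scalars $z_k$, and critical points $(E_k,\theta_k)\in M'$ of $H_{\gamma^k}+z_kw$ whose images tend to $a$. Since $\theta_k/b$ is a regular section of $\End E_k\otimes N$ along $D$, Lemma \ref{critical} provides fields $\psi_k$ as in Lemma \ref{limit}. Their eigenvalues tend to $0$.

Remove small discs around the points of $\Sigma$. On the rest of $X$, for $k$ large, $\theta_k$ splits $E_k$ into $s$ summands attached to $C_1,\dots,C_s$. On the disc around $x$, consider the regular endomorphism
$$
\big(\gamma^k_x(\theta_k)-\psi_k\big)/\epsilon_x .
$$
Near the boundary, its eigenvalues on the $i$-th summand tend to $i$. By the maximum principle, its characteristic polynomial tends to $\prod_i(T-i)^{m_in_i}$ on the whole disc. Its spectral projectors therefore extend the splitting across the disc, and they commute with $\theta_k$. A stable pair is indecomposable, so $s=1$.
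\end{proof}

\begin{proposition}\label{multiple}
If $n_1\geq2$, the curve $X_a$ is reduced.
\end{proposition}

\begin{proof}
Suppose that $m_1\geq2$. Choose $\Sigma$, $p$ and $q$ as in Lemma \ref{limit}(ii). Consider the proper map
$$
h=(f',\lambda_1,\lambda_2):M'_p\longrightarrow\A'\times\C^2,
$$
whose image is finite over $\A'$. Put $K_p=\varphi_wRh_*\Q$ and $\tilde a=(a,u(q),u(q))$.

Over a small ball around $a$, the part of $M'_p$ where $\lambda_1$ and $\lambda_2$ are close to $u(q)$ is open and closed. It maps onto the corresponding part of $M'$ by a proper, generically finite map of manifolds. Using the trace map, we see that on this ball a shift of $K$ is a direct summand of the finite direct image of the part of $K_p$ near $\tilde a$.

Let $\widetilde Z$ be the inverse image of $Z$ in $h(M'_p)$. Finite direct images are perverse exact and commute with taking sections with support in $Z$. Hence some perverse cohomology sheaf of $K_p$ has a subobject which is supported in $\widetilde Z$ and is non-zero in every neighbourhood of $\tilde a$. Near $\tilde a$, the set $\widetilde Z$ lies in the hyperplane $\lambda_1=\lambda_2$. So the covector $d\lambda_1-d\lambda_2$ at $\tilde a$ belongs to $\SSup(K_p)$.

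By (S1), (S2) and Lemma \ref{critical}(ii), we obtain a sequence as in Lemma \ref{limit}(ii), with $\gamma=0$, whose residues $\rho_k$ have eigenvalues tending to $(1,-1,0,\dots,0)$. The coefficient of the double pole of $\tr\psi_k^2$ at $p$ thus tends to $2$. But $\tr\psi_k^2$ tends to $0$ on a circle around $p$. This is a contradiction.
\end{proof}

The remaining case is treated in Section \ref{cone}.

\begin{proposition}\label{scalar}
No support of $K$ is contained in the scalar locus.
\end{proposition}

\section{The main theorem}

\begin{theorem}\label{main}
Suppose that $H^0(X,(\omega\otimes L^{-1})^i)=0$ for $1\leq i\leq n$, and that $2d>3g-3$. Then $f:M\to\A$ is proper, the complex $Rf_*\Phi$ is pure, and
\begin{equation}\label{full}
K\cong\bigoplus_{i=0}^{2d_f}\IC_{\A}\big(R^if^{\sm}_*\Q\big)[-i].
\end{equation}
\end{theorem}

\begin{proof}
Properness and purity follow from Propositions \ref{chart} and \ref{pure}. In particular $K=Rf_*\Phi$ is semisimple. Let $a$ be a general point of one of its supports $Z$. We have $s=1$ by Proposition \ref{reducible}, then $n_1\geq2$ by Proposition \ref{scalar}, and then $m_1=1$ by Proposition \ref{multiple}. So $Z$ meets $\A^{\mathrm{ell}}$, and $Z=\A$ by Proposition \ref{elliptic}. The local systems are read off over $\A^{\sm}$.
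\end{proof}

For $d>2g-2$ this is the theorem of Chaudouard and Laumon. In the next degree we obtain:

\begin{corollary}
Suppose that $d=2g-2$ and that $\omega\otimes L^{-1}$ is not torsion of order $\leq n$. Then $\cH_L^{\st}$ is smooth, and $\A$ is the only support of $Rf_*\Q_{\cH_L^{\st}}$.
\end{corollary}

Coprimality is not essential. For arbitrary $e$, the role of $\Phi$ is played by the vanishing cycles $\varphi_w$ of the intersection complex of the moduli space of semistable $L'$-twisted pairs \cite{KK}. Its direct image does not depend on $e$ \cite{MS23,KK}, so under \eqref{star} it too has full support.

\section{The global nilpotent cone}\label{cone}

We now prove Proposition \ref{scalar}, first under an extra hypothesis and then by deformation.
\medskip

\noindent\emph{First case: $\omega\otimes N^{-2}$ has a section $\alpha$ with a simple zero $p$.}
We use flags at $p$, as in Yun's global Springer theory \cite{Yun}. Trivialize $L$ at $p$, put $\mathfrak t=\C^n$, and let $\mathrm{ev}:\A\to\mathfrak t/\mathfrak S_n$ be evaluation at $p$. Let $\widetilde\cH$ be the stack of pairs $(E,\theta)\in\cH_L|_\cU$ with a $\theta(p)$-stable full flag $F$ in $E_p$. Let $\lambda:\widetilde\cH\to\mathfrak t$ record the ordered eigenvalues. We claim that no simple constituent of the perverse cohomology of $R\lambda_!\Q$ is supported in a hyperplane $\lambda_i=\lambda_j$.

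For fixed $(E,F)$, the fields $\theta$ form a vector space $V_{E,F}$ on which $\lambda$ is linear. Suppose that $\tau\in\mathfrak t^*$ vanishes on $\lambda(V_{E,F})$. By Serre duality, there is a section $\psi\in H^0(\End E\otimes N(p))$ whose residue preserves $F$ and has diagonal $\tau$. The form $\alpha\tr\psi^2$ is a section of $\omega(p)$, so its residue vanishes. This means that
$$
\tau_1^2+\cdots+\tau_n^2=0 .
$$

Stratify the stack of pairs $(E,F)$ so that $V_{E,F}$ and $\lambda(V_{E,F})$ form vector bundles on each stratum. The Fourier transform of the constant sheaf on a subbundle is supported on its annihilator, and the Fourier transform commutes with direct images with proper support along the base. So the Fourier transform of the monodromic complex $R\lambda_!\Q$ is supported on the above quadric. It is a perverse exact functor \cite{KS}, so the same holds for each simple constituent. On the other hand, the transform of a complex supported in $\lambda_i=\lambda_j$ is invariant under translation by the multiples of the root $\lambda_i-\lambda_j$. The quadric contains no line with this direction. The claim follows.

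By Springer theory, the constant sheaf on $\cH_L|_\cU$ is a direct summand of the direct image of the constant sheaf on $\widetilde\cH$. By Proposition \ref{pure}, $R\,\mathrm{ev}_!K$ is then a direct summand of the direct image of $R\lambda_!\Q$ under the finite map $\mathfrak t\to\mathfrak t/\mathfrak S_n$. So it has no constituent supported in the discriminant.

Splitting off the trace of $\theta$ gives $\A=\A_0\times H^0(X,L)$, and $K$ is the pull-back of a complex $K_0$ on $\A_0$. A simple summand of $K$ supported in the scalar locus $\{0\}\times H^0(X,L)$ is therefore a shifted constant sheaf on this affine space. Its image under $R\,\mathrm{ev}_!$ is non-zero and is supported in the discriminant. So there is no such summand.
\medskip

\noindent\emph{The general case.}
A shift of the skyscraper sheaf at $0$ is a summand of $K_0$ if and only if the map from the costalk to the stalk at $0$ is non-zero. As $K_0$ is conic, this is the map
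\begin{equation}\label{form}
H^*_c(\A_0,K_0)\longrightarrow H^*(\A_0,K_0).
\end{equation}

Keep $L'$ fixed and move the points of $D$ with a parameter $t$ in a small disc $\Delta$. This deforms $L$ to $L_t=L'(-D_t)$, and \eqref{star} remains true. The degree $2d-2g+2$ of $\omega\otimes N^{-2}$ is positive and at least $g$, by the second half of \eqref{star}. A general line bundle of this degree has a section with simple zeros. Since $\deg D\geq g$ for $D$ large, we can arrange that some $L_t$ falls under the first case. It remains to show that the rank of \eqref{form} does not depend on $t$.

Extend $b$ to a family $b_t$, regarded as sections of $L'^2\otimes\omega^{-1}$ with simple zeros on $D_t$. Integrating over fixed small circles around $D$, with the factor $1/2\pi i$ understood, we have
$$
w_t=\frac12\oint\frac{\tr\theta^2}{b_t},\qquad
\partial_tw_t=-\frac12\oint\frac{\dot b_t\tr\theta^2}{b_t^2}.
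$$
Let $K'_0$ on $\A'_0$ be the trace-free part of $K'$. By Thom--Sebastiani, the complex $K_0$ attached to $L_t$ is a shift of $\varphi_{w_t}K'_0$. Let $F$ be the pull-back of $K'_0$ to $\A'_0\times\Delta$, and let $\mathbf w(a,t)=w_t(a)$. We claim that the closure of $\SSup(F)+\C\,d\mathbf w$ does not contain the covector $dt$ at any point.

This closure is stable under the scaling action on $\A'_0$, so it is enough to consider the points with $a=0$. If $dt$ belonged to it at such a point, there would be a convergent sequence $t_k$, scalars $z_k$, data $\gamma^k\to0$ supported at a fixed point away from the circles and their interiors, and critical points $(E_k,\theta_k)\in M'$ of $H_{\gamma^k}+z_kw_{t_k}$, with images $a_k\to0$, such that
$$
z_k\,\partial_tw_{t_k}(a_k)\longrightarrow1 .
$$
Since $a_k\to0$, this forces $z_k\to\infty$. Let $\psi_k$ be given by Lemma \ref{critical}. Inside the circles, $\tr(\psi_k-z_k\theta_k/b_{t_k})^2$ is a regular section of $(\omega\otimes L'^{-1})^2$. Expanding the square, we get
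$$
z_k\,\partial_tw_{t_k}(a_k)=\oint\dot b_{t_k}\left(\frac{\tr\psi_k^2}{2z_k}-\frac{\tr(\theta_k\psi_k)}{b_{t_k}}\right).
$$
The proof of Lemma \ref{limit}(i) is unchanged when $D$ moves with $k$: near $D$ one uses a convergent sequence of local generators of $\omega\otimes L_{t_k}^{-1}$. So the eigenvalues of $\psi_k$ tend to $0$ on the circles, and the right-hand side tends to $0$. This contradiction proves the claim.

By (S2), the slices $t=t_0$ are non-characteristic for $F$, for $R\Gamma_{\{\operatorname{Re}\mathbf w\leq0\}}F$ and for $G=\varphi_{\mathbf w}F$. Sections with support commute with the exceptional restriction to a slice, hence here also with the ordinary restriction. So $G$ restricts on each slice to $\varphi_{w_{t_0}}K'_0$. Moreover $\varphi_{t-t_0}G=0$.

Let $\pi$ be the projection to $\Delta$ and $\iota$ its zero section. On conic complexes we have $R\pi_*=\iota^*$ and $R\pi_!=\iota^!$. Both functors therefore commute with restriction to slices and with sections with support in $\{\operatorname{Re}(t-t_0)\leq0\}$, hence with $\varphi_{t-t_0}$. It follows that $R\pi_!G$ and $R\pi_*G$ have locally constant cohomology on $\Delta$. The natural map between them has fibres \eqref{form}, and its rank is constant. This completes the proof of Proposition \ref{scalar}. \qed

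\section{The other twists}

The complex $K=Rf_!(\Phi|_M)$ is defined for every $L$, so one can ask whether \eqref{full} holds without \eqref{star}.

\begin{theorem}\label{converse}
Suppose that $\A^{\sm}$ is not empty and that \eqref{full} holds. Then \eqref{star} holds, unless $N$ is torsion of order less than $n$ and not dividing $n$.
\end{theorem}

We need a supply of stable $N$-twisted pairs.

\begin{lemma}\label{existence}
Suppose either that $c>0$ and $H^0(X,N^i)\neq0$ for some $1\leq i\leq n$, or that $N$ is non-trivial and $N^n$ is trivial. Then there is a stable pair $(E,\psi)$ with $\psi$ trace-free and not nilpotent.
\end{lemma}

\begin{proof}
In the second case, take for $E$ the direct image of a semistable bundle on the connected cyclic étale cover defined by $N$. It is semistable, hence stable, and it has an isomorphism $\psi:E\to E\otimes N$.

In the first case we may assume that $i\geq2$, by squaring a section if necessary. Let $\alpha$ be a non-zero section of $N^i$. Consider a chain of line bundles
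$$
E=E_1\oplus\cdots\oplus E_n,\qquad E_j=E_1\otimes N^{1-j}\ (j<n),\qquad E_n=E_1\otimes N^{1-n}(R),
$$
with the natural maps $E_j\to E_{j+1}\otimes N$. Here $R$ is effective of degree $r\leq n/2$, and it is contained in the divisor of $\alpha$ if $i=n$. We can choose $r$ and $E_1$ so that $\deg E=\pm e$, and the sign is corrected by dualizing.

The invariant subbundles are the sums of the last $l$ terms. Their slopes are
$$
\mu(E)+(n-l)\Big(\frac r{nl}-\frac c2\Big)\leq\mu(E).
$$
So the chain is semistable, hence stable. It remains stable when we add a small multiple of the map $E_i\to E_1\otimes N$ given by $\alpha$. The resulting field is trace-free and not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\IC_i$ be the intersection complexes in \eqref{full}. They are pulled back from $\A_0\neq0$, so their stalks at $0$ lie in degrees $<\dim\A_0$.

For $g\geq2$, let $\mathcal B$ be the projective variety of stable bundles, of dimension $d_{\mathcal B}=n^2(g-1)+1$. It is contained in the fibre $\mathcal N$ of $\cH_L^{\st}$ over $0$. By \eqref{sandwich}, the restriction map
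\begin{equation}\label{top}
H^{2d_{\mathcal B}}(\mathcal N)\longrightarrow H^{2d_{\mathcal B}}(\mathcal B)=H_c^{2d_{\mathcal B}}(\cU)
\end{equation}
factors through the stalk of $K$ at $0$. It is non-zero, since $\mathcal N$ is projective.
\medskip

\noindent\emph{Step 1: $d\geq g$.} Suppose that $d\leq g-1$. Then $h^0(L^2)\leq g$, and $h^0(L^i)\leq(i-1)(g-1)$ for $i\geq3$. So the stalk of $K$ at $0$ lies in degrees at most
$$
2d_f+\dim\A_0-1\leq\tfrac12(3n^2+n)(g-1)+2<2d_{\mathcal B}.
$$
This contradicts the non-vanishing of \eqref{top}.
\medskip

\noindent\emph{Step 2: the first half of \eqref{star}.} If $N$ is trivial, then $K=Rf_*\Q_{\cH_L^{\st}}$, and the loci of reducible spectral curves are supports \cite{dCHeM}. It therefore remains to exclude the cases of Lemma \ref{existence}.

Splitting off the trace of $\psi$ gives $M=M^0\times H^0(X,N)$. Up to shift, $\Phi$ is the pull-back of a self-dual complex $\Phi^0$, and $K=Rf_!\Phi^0$. For $a\in\A^{\sm}$ we have
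$$
H^0(X_a,N)=\bigoplus_{j=0}^{n-1}H^0(X,N\otimes L^{-j})=H^0(X,N),
$$
by Step 1. So $M^0$ is proper over $\A^{\sm}$. By \eqref{full} and duality, both sides of $Rf_!\Phi^0\to Rf_*\Phi^0$ are sums of shifted intersection complexes with full support. This map is an isomorphism over $\A^{\sm}$, hence everywhere.

Let $\A_N$ be the Hitchin base of $N$. The two characteristic polynomials define a map $M^0\to\A\times\A_N$. It is proper by Proposition \ref{chart}, because the eigenvalues of $\theta+b\psi$ are bounded when those of $\theta$ and $\psi$ are. The direct image of $\Phi^0$ is conic along $\A_N$. So $Rf_!\Phi^0\to Rf_*\Phi^0$ is the map from its exceptional restriction to its ordinary restriction along $\A\times\{0\}$. It follows that $\Phi^0$ has no cohomology on the open set $M^\times\subset M^0$ where $\psi$ is not nilpotent. By duality, $H^*_c(M^\times,\Phi^0)=0$.

Let $\cH^\times\subset\cH_N|_\cU$ be the stack of trace-free, non-nilpotent pairs. By Theorem \ref{dimred} for $\pr'$, the map
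$$
H_c^*(\cH^\times\cap\cH_N^{\st})\longrightarrow H_c^*(\cH^\times)
$$
factors through $H^*_c(M^\times,\Phi^0)$, so it is zero. But by Lemma \ref{existence} some irreducible component of $\cH^\times$ meets the stable locus. Its fundamental class has non-zero restriction to that locus, so the dual map in Borel--Moore homology is not zero. This is a contradiction.
\medskip

\noindent\emph{Step 3: the second half of \eqref{star}.} The only remaining case is $n=2$ and $2d=3g-3$. Then $\dim\A_0=2g-2$ and $2d_{\mathcal B}=8g-6$. We bound the perversity of tautological classes, in the manner of \cite{dCHaM,MS24}. Put $K_{\leq i}=\bigoplus_{j\leq i}\IC_j[-j]$.

A class of degree $1$ maps $K_{\leq i}$ to $K_{\leq i+1}[1]$. Next, a Künneth component of degree $3$ of $c_2(\End E)$ vanishes on a smooth trace-free fibre. Indeed, it is invariant under tensoring with line bundles and under $\theta\mapsto-\theta$, and this involution acts by $-1$ on the odd cohomology of the Prym variety. The map $\IC_i\to\IC_{i+3}$ induced by such a class is thus generically zero, hence zero. So the class maps $K_{\leq i}$ to $K_{\leq i+2}[3]$.

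The top cohomology of $\mathcal B$ is generated by a product of $2g$ classes of degree $1$, coming from the determinant, and $2g-2$ of these classes of degree $3$ \cite{Thaddeus}. Apply this product to the image of $1\in H^0(\mathcal N)$ in the stalk of $K$ at $0$, which comes from $K_{\leq0}$. By \eqref{top} we obtain a non-zero class of degree $8g-6$, and it comes from $K_{\leq6g-4}$. But the stalk of $K_{\leq6g-4}$ at $0$ lies in degrees at most $(6g-4)+(2g-3)=8g-7$. This is a contradiction.
\end{proof}

For a general $L$ of degree $d>0$, the first half of \eqref{star} is equivalent to $nc\leq g-1$. Theorems \ref{main} and \ref{converse} thus give the bound stated in the introduction.
\medskip

We have not decided whether \eqref{full} holds for the finitely many $L$ of degree $2g-2$ excepted in Theorem \ref{converse}. Lemma \ref{vanishing} fails for them.

\end{document}
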